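\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\BB}{\mathbb{B}_N}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Sharp Leray-Trudinger Inequalities]{Sharp Leray-Trudinger Inequalities and Critical Exponential Integrability in Log-Weighted Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 26D10, 26D15}
\keywords{Moser-Trudinger inequalities, Leray-Trudinger inequalities, logarithmic weights, sharp constants, extremal functions.}

\begin{document}
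\begin{abstract}
Adimurthi, Ghosh and Mallick recently proved exponential integrability for \emph{non-radial} functions in log-weighted Sobolev spaces, and left the sharp exponents open. We find these exponents and prove the endpoint inequalities. For the borderline weight, the sharp exponent is Moser's constant, the bound depends only on the dimension, and extremal functions exist. On the ball we also characterize the radially nonincreasing weights that can be placed in the exponential. Finally, we show that the sharp exponent in the Leray-Trudinger inequality is $(N-1)(2\omega_{N-1})^{1/(N-1)}$, endpoint included. It is smaller than Moser's constant when $N\ge3$, and it is the same at every level of the logarithmic series for Hardy's inequality.
\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $N\ge2$ and $N'=N/(N-1)$, and let $\omega_{N-1}$ be the area of the boundary of the unit ball $\BB\subset\mathbb R^N$. Sharpening Trudinger's embedding \cite{Tr}, Moser \cite{Mo} proved that for every bounded open set $U\subset \mathbb R^N$,
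\begin{equation}\label{moser}
\sup_{\{u\in W^{1,N}_0(U):\,\|\nabla u\|_N\le1\}}\fint_U e^{\alpha|u|^{N'}}dx\le C(N)\quad\text{if }\alpha\le\alpha_N:=N\omega_{N-1}^{\frac1{N-1}},
\end{equation}
and that the supremum is infinite if $\alpha>\alpha_N$. In the plane, the inequality remains true when suitable potential terms are subtracted from the energy \cite{AD,WY,Ti}. The Leray potential is too singular for this, and a correction is needed inside the exponential.

Throughout, $\Omega\subset\mathbb R^N$ is a bounded domain containing the origin and $R_\Omega=\sup_\Omega|x|$. We put $X_1(r)=(\ln(e/r))^{-1}$, $X_{i+1}=X_1\circ X_i$ and $Y_1(r)=(\ln(1/r))^{-1}$. Unless another argument is shown, these functions are evaluated at $|x|/R_\Omega$. The \emph{Leray energy}
\[
I_{N,\Omega}[u]=\int_\Omega|\nabla u|^Ndx-\Big(\frac{N-1}N\Big)^N\int_\Omega\frac{|u|^N}{|x|^N}X_1^N\,dx
\]
is nonnegative on $W^{1,N}_0(\Omega)$ \cite{Le,ACR,BFT1}. Psaradakis and Spector \cite{PS} obtained the first exponential estimate in terms of this energy, and Mallick and Tintarev \cite{MT} improved it. Di Blasio, Pisante and Psaradakis \cite{DPP1} then proved that
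\begin{equation}\label{LT}
\mathcal I_{N,\alpha}:=\sup_{\{u\in W^{1,N}_0(\Omega):\,I_{N,\Omega}[u]\le1\}}\fint_\Omega e^{\alpha(|u|X_2^{1/N})^{N'}}dx<\infty
\end{equation}
for some $\alpha=\alpha(N)>0$. The power $1/N$ cannot be lowered \cite{MT}.

A closely related problem concerns the weights
\[
w_{1\beta}=Y_1^{-\beta(N-1)},\qquad w_{2\beta}=X_1^{-\beta(N-1)}.
\]
For a weight $w$, let $W^{1,N}_0(\Omega,w)$ be the completion of $C^1_c(\Omega)$ in the norm $\|\nabla u\|_{N,w}=(\int_\Omega|\nabla u|^Nw\,dx)^{1/N}$. Calanchi and Ruf \cite{CR1,CR2} found sharp inequalities for the radial functions in these spaces. For general functions, the main theorem of Adimurthi, Ghosh and Mallick \cite[Theorem 1.1]{AGM} gives
\begin{equation}\label{AGM}
\mathcal J_{N,\alpha}:=\sup_{\{u\in W^{1,N}_0(\Omega,w_{21}):\,\|\nabla u\|_{N,w_{21}}\le1\}}\fint_\Omega e^{\alpha|u|^{N'}X_2X_1^{-1}}dx<\infty
\end{equation}
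for some $\alpha=\alpha(N)>0$. They showed that $\alpha_N$ is the threshold for radial functions on the ball. The P\'olya-Szeg\H{o} inequality fails for these weights \cite[Appendix B]{AGM}, and they posed the sharp forms of both \eqref{LT} and \eqref{AGM} as open questions. Later work has extended \eqref{LT} to anisotropic energies \cite{DPP2} and to weighted Leray energies \cite{G}, again for sufficiently small $\alpha$. In this article we answer both questions.

\medskip
\noindent\textbf{Main results for $\beta=1$.}
Our first theorem is the sharp form of \eqref{AGM}.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $\alpha>0$. Then $\mathcal J_{N,\alpha}<\infty$ if and only if $\alpha\le\alpha_N$. In that case the supremum is attained, and it is bounded by a constant depending only on $N$.

More generally, for each $k\ge1$ the same statements hold with $(X_1\cdots X_k)^{1-N}$ in place of $w_{21}$ and $X_{k+1}X_1^{-1}$ in place of $X_2X_1^{-1}$. The constant then depends on $N$ and $k$.
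\end{theorem}

It is shown in \cite{AGM} that $X_2X_1^{-1}$ cannot be multiplied by a factor tending to infinity at some point. On the ball, we can decide exactly which radially nonincreasing weights are allowed.

\begin{theorem}\label{thm:weights}
Let $f:\BB\setminus\{0\}\to[0,\infty)$ be a nonincreasing function of $|x|$. Then
\begin{equation}\label{fsup}
\sup_{\{u\in W^{1,N}_0(\BB,w_{21}):\,\|\nabla u\|_{N,w_{21}}\le1\}}\int_{\BB}e^{f|u|^{N'}}dx<\infty
\end{equation}
if and only if
\begin{equation}\label{fcond}
f\le\alpha_NX_1^{-1}\qquad\text{and}\qquad\sup_{0<r<1}\int_{rX_1(r)<|x|<r}X_1^{-Nf/\alpha_N}\,dx<\infty .
\end{equation}
\end{theorem}

For example, write $t=\ln(e/|x|)$, and let $f=\alpha_N(t-c\ln\ln t)/\ln t$ in a small ball about the origin and $f=0$ elsewhere. Then \eqref{fsup} holds if and only if $c\ge1/N$. Near the origin these weights are larger than $\alpha_NX_2X_1^{-1}=\alpha_Nt/(1+\ln t)$. The failure at $c=0$ corresponds to the endpoint failure in \cite[Theorem 1.3]{AGM}.

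\medskip
\noindent\textbf{Main results for the Leray energy.}
For $N\ge3$, neither of \eqref{LT} and \eqref{AGM} reduces to the other (see \cite[Appendix A]{AGM}), and the sharp exponents turn out to differ. Set
\[
\gamma_N:=(N-1)(2\omega_{N-1})^{\frac1{N-1}}=\frac{2^{1/(N-1)}}{N'}\,\alpha_N .
\]
Then $\gamma_2=\alpha_2=4\pi$. For $N\ge3$ we have $(N')^{N-1}>2$, and so $\gamma_N<\alpha_N$.

\begin{theorem}\label{thm:leray}
Let $N\ge2$. Then $\mathcal I_{N,\alpha}<\infty$ if and only if $\alpha\le\gamma_N$. In that case $\mathcal I_{N,\alpha}$ is bounded by a constant depending only on $N$.
\end{theorem}

This is the case $m=k=1$ of a more general result. For integers $1\le m\le k$, with empty products equal to $1$ and empty sums equal to $0$, define
\begin{align*}
I_{m,k}[u]&=\int_\Omega|\nabla u|^N(X_1\cdots X_{m-1})^{1-N}dx-\int_\Omega\frac{|u|^N}{|x|^N}V_{m,k}\,dx,\\
V_{m,k}&=X_1\cdots X_{m-1}X_m^N\Big[(N')^{-N}+\frac12(N')^{1-N}\sum_{i=m+1}^kX_{m+1}^2\cdots X_i^2\Big],\\
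G_{m,k}&=X_1^{-1}X_m\,(X_{m+1}\cdots X_{k+1})^{\frac1{N-1}} .
\end{align*}
The functionals $I_{1,k}$ come from the series expansion of Barbatis, Filippas and Tertikas \cite{BFT2}. Sun, Yu and Zhu \cite{SYZ} proved Leray-Trudinger inequalities for them with a non-optimal weight. According to \cite[Section 1]{DPP2}, Wang and Sun have since obtained the optimal weight at every level; we know that work only through this account. The functionals $I_{2,k}$ are due to Ghosh \cite{G}, who proved the inequality below for $m=k=2$ and small $\alpha$.

\begin{theorem}\label{thm:series}
Let $N\ge2$, $1\le m\le k$ and $\alpha>0$. Let $\mathcal K$ be the set of all $u\in W^{1,N}_0(\Omega,(X_1\cdots X_{m-1})^{1-N})$ with $I_{m,k}[u]\le1$. Then
\begin{equation}\label{series}
\sup_{u\in\mathcal K}\fint_\Omega e^{\alpha|u|^{N'}G_{m,k}}dx<\infty\quad\text{if and only if}\quad\alpha\le\gamma_N .
\end{equation}
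For such $\alpha$ the supremum is at most $C(N,k)$. Moreover, the closure of $\mathcal K$ in $L^1(\Omega)$ is compact and the functional is continuous on it, so the supremum is attained in this closure.
\end{theorem}

We do not claim that the maximizers lie in $\mathcal K$ itself.

\medskip
\noindent\textbf{Main results for $\beta\ne1$.}
For general functions, \cite[Theorems 1.5, 1.6 and 1.8]{AGM} reach the exponent $(1-\beta)^{N'}\alpha_N$ when $0<\beta<1$, and an unspecified one when $\beta>1$. The sharp exponents are as follows.

\begin{theorem}\label{thm:beta}
Let $N\ge2$.
\begin{enumerate}[(i)]
\item If $0<\beta<1$ and $i\in\{1,2\}$, then
\[
\sup_{\{u\in W^{1,N}_0(\Omega,w_{i\beta}):\,\|\nabla u\|_{N,w_{i\beta}}\le1\}}\int_\Omega e^{\alpha|u|^{N'}w_{i\beta}^{1/(N-1)}}dx<\infty
\]
if and only if $\alpha\le(1-\beta)\alpha_N$.
\item If $\beta>1$, then
\[
\sup_{\{u\in W^{1,N}_0(\Omega\setminus\{0\},w_{2\beta}):\,\|\nabla u\|_{N,w_{2\beta}}\le1\}}\int_\Omega e^{\alpha|u|^{N'}X_1^{-\beta}}dx<\infty
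\]
if and only if $\alpha\le\min\{1,\beta-1\}\alpha_N$.
\end{enumerate}
\end{theorem}

We do not study extremal functions for Theorems \ref{thm:weights} and \ref{thm:beta}.

Let us describe the method. As in \cite{DPP1,AGM}, we separate a spherical mean from an oscillating part, but we do so on one annulus at a time. The oscillation is controlled by the energy near the annulus, through an Adams inequality of Fontana and Morpurgo \cite{FM}. The mean is taken on a neighbouring sphere and is controlled by the energy in a \emph{disjoint} region. H\"older's inequality then recombines the two estimates with no loss in the constant. When the resulting bounds are not directly summable, we use a discrete form of the arguments of Moser \cite{Mo} and Adams \cite{Ad}.

For the Leray energy we start from the ground state transform, as in \cite{BFT1,PS,DPP1}. The new point is to retain the quadratic Taylor term only where the transformed function increases towards the origin. There this term is available with its full coefficient, and that coefficient produces $\gamma_N$.

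Section \ref{sec:prel} fixes notation, and Section \ref{sec:est} contains the estimates common to all the proofs. Theorems \ref{thm:main} and \ref{thm:weights} are proved in Section \ref{sec:one}, Theorem \ref{thm:beta} in Section \ref{sec:beta}, and Theorem \ref{thm:series} in Section \ref{sec:leray}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
By scaling we take $R_\Omega=1$, and we extend functions by zero outside $\Omega$. We write $\omega=\omega_{N-1}$ and use the coordinates $t=\ln(e/|x|)$, $\theta=x/|x|$. With $Dv=(\partial_tv,\nabla_\theta v)$,
\[
|x|^{-N}dx=dt\,d\theta,\qquad|\nabla v|^Ndx=|Dv|^Ndt\,d\theta .
\]
The mean of $v(t,\cdot)$ over $\mathbb S^{N-1}$ is denoted by $\bar v(t)$. For real $j$ we put $S_j=\{j<t<j+1\}$, so that $|S_j|=c_Ne^{-Nj}$. If $B$ is a ball, $2B$ is the concentric ball of twice the radius.

Let $L_i=1/X_i$. Thus $L_1=t$, $L_{i+1}=1+\ln L_i$ and $L_1\ge L_2\ge\dots\ge1$ for $t\ge1$. For $t<1$ we set $L_i=X_i=1$. Put $\rho_0=1$ and $\rho_k=L_1\cdots L_k$. Then $\ln\rho_k$ is $k$-Lipschitz on $\mathbb R$. For $t>1$ we have $L_{k+1}'=1/\rho_k$, and $tX_2$ is increasing.

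For a positive function $\rho=\rho(t)$ we write
\[
E_\rho(v;U)=\int_U\rho^{N-1}|\nabla v|^Ndx,\qquad E_\rho(v)=E_\rho(v;\Omega).
\]
We associate with $\rho$ one of the two functions
\begin{equation}\label{H}
\text{(I)}\quad H(t)=\int_1^t\frac{d\tau}{\rho(\tau)},\qquad\qquad\text{(II)}\quad H(t)=\int_t^\infty\frac{d\tau}{\rho(\tau)} .
\end{equation}
Case (II) is used only for $\rho=t^\beta$ with $\beta>1$. For all the other weights in this paper we use (I), and $H(t)\to\infty$ as $t\to\infty$.

Let $\DD$ be the class of Lipschitz functions with compact support in $\Omega\setminus\{0\}$. It is dense in each space under consideration. In case (II) this holds by definition. In case (I) it holds because the cutoffs $\min\{1,(2-H/n)_+\}$ have energy $\omega n^{1-N}\to0$ (compare \cite[Theorem 3.4]{AGM}). By Fatou's lemma, our suprema may therefore be taken over $\DD$.

\subsection{Some useful inequalities}
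H\"older's inequality gives the radial estimate
\begin{equation}\label{radial}
|\bar v(t_2)-\bar v(t_1)|\le\omega^{-1/N}E_\rho(v;\{t_1<t<t_2\})^{1/N}\Big(\int_{t_1}^{t_2}\frac{dt}\rho\Big)^{1/N'} .
\end{equation}
It also gives, for $a,b,p,q\ge0$,
\begin{equation}\label{holder}
\big(a^{1/N}p^{1/N'}+b^{1/N}q^{1/N'}\big)^{N'}\le p+q\qquad\text{if }a+b\le1 .
\end{equation}
We use the Poincar\'e inequality $\|z\|_{L^p(U)}\le C\operatorname{diam}(U)\|\nabla z\|_{L^p(U)}$, for $p=1$ and $p=N$, in two standard situations. In the first, $U$ is a ball, and $z$ has mean zero or vanishes on at least half of $U$. In the second, $U$ is an annulus of fixed shape, and $z$ has mean zero on one of its boundary spheres.

The following is a special case of \cite[Theorem 1]{FM}.

\begin{thma}[Fontana-Morpurgo]\label{thm:FM}
Let $U\subset\mathbb R^N$ be bounded and open, let $c\ge0$, and set
\[
\mathcal Th(x)=\frac1\omega\int_U|x-y|^{1-N}(1+c|x-y|)\,h(y)\,dy .
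\]
Then $\int_Ue^{\alpha_N|\mathcal Th|^{N'}}dx\le C(N,U,c)$ whenever $\|h\|_{L^N(U)}\le1$.
\end{thma}

The hypothesis of \cite{FM} holds because, in either variable, the set where the kernel of $\omega\mathcal T$ exceeds $\tau$ has measure at most $\frac\omega N\tau^{-N'}(1+O(\tau^{-1/(N-1)}))$ as $\tau\to\infty$.

\section{Estimates in Weighted Sobolev spaces}\label{sec:est}

\subsection{Local estimates}

\begin{lemma}\label{lem:local}
Let $V\Subset U$ be bounded open sets and $K>0$. Let $\sigma>0$ satisfy $|\ln\sigma(x)-\ln\sigma(y)|\le K|x-y|$ on $U$. Let $z\in W^{1,N}(U)$ satisfy
\[
\|z\|_{L^1(U)}\le K\|\nabla z\|_{L^1(U)},\qquad\int_U\sigma^{N-1}|\nabla z|^Ndx\le1 .
\]
Then $\int_Ve^{\alpha_N\sigma|z|^{N'}}dx\le C(N,U,V,K)$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ near $\overline V$. The representation of $\eta z$ through its gradient gives, for a.e.\ $x\in V$,
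\[
|z(x)|\le\frac1\omega\int_U|x-y|^{1-N}|\nabla z(y)|\,dy+C\|z\|_{L^1(U)} .
\]
The last term is at most $C\int_U|x-y|^{2-N}|\nabla z(y)|\,dy$. Also,
\[
\sigma(x)^{1/N'}\le(1+C|x-y|)\,\sigma(y)^{1/N'}.
\]
Hence $\sigma^{1/N'}|z|\le\mathcal T(\sigma^{1/N'}|\nabla z|)$ on $V$, with $c=c(N,U,V,K)$. Now apply Theorem \ref{thm:FM}.
\end{proof}

Call a ball $B=B(x_0,r)$ \emph{admissible} if $|x_0|\ge4r$. Suppose that $\ln\rho$ is $K$-Lipschitz in $t$. Then it is $K/(2r)$-Lipschitz in $x$ on $2B$, and in particular $\rho$ is comparable to $\rho(x_0)$ there. After rescaling, Lemma \ref{lem:local} gives
\begin{equation}\label{ball}
\fint_Be^{\alpha_N\rho|z|^{N'}}dx\le C(N,K)
\end{equation}
whenever $B$ is admissible, $E_\rho(z;2B)\le1$, and $z$ vanishes on at least half of $2B$.

\begin{lemma}\label{lem:shell}
Let $v\in\DD$, and let $\ln\rho$ be $K$-Lipschitz on $[j-1,j+2]$. Put $E_j=E_\rho(v;\{j-1<t<j+2\})$, and let $\mu_j$ be either $\bar v(j-1)$ or $\bar v(j+2)$. Then there is a function $\zeta_j\ge0$ on $S_j$ such that
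\begin{equation}\label{shell}
|v|\le|\mu_j|+E_j^{1/N}(\zeta_j/\rho)^{1/N'}\quad\text{on }S_j,\qquad\fint_{S_j}e^{\alpha_N\zeta_j}dx\le C(N,K).
\end{equation}
\end{lemma}

\begin{proof}
If $E_j=0$, take $\zeta_j=0$. Otherwise put $z=E_j^{-1/N}(v-\mu_j)$ and $\zeta_j=\rho|z|^{N'}$. Dilate $\{j-1<t<j+2\}$ onto a fixed annulus, and apply the Poincar\'e inequality and Lemma \ref{lem:local}.
\end{proof}

The next lemma says that two annuli on which $v$ is nearly extremal must be close to each other. In case (I) of \eqref{H} we take $\mu_j=\bar v(j-1)$ and $H_j=H(j-1)$. In case (II) we take $\mu_j=\bar v(j+2)$ and $H_j=H(j+2)$.

\begin{lemma}\label{lem:two}
Let $\ln\rho$ be Lipschitz on $[2,\infty)$, and let $v\in\DD$ satisfy $E_\rho(v)\le1$. There are numbers $\delta_j\in[0,1]$, $j=3,4,\dots$, such that
\begin{equation}\label{defect}
\alpha_N|v|^{N'}\le N(1-\delta_j)H_j+\alpha_N\zeta_j/\rho\quad\text{on }S_j .
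\end{equation}
Moreover, there is $C_N\ge2$ with the following property. If $j\ge i+3$ and $\delta_i,\delta_j\le\delta\le1/(2C_N)$, then
\begin{equation}\label{close}
\frac{\min\{H(i+2),H(j-1)\}}{\max\{H(i+2),H(j-1)\}}\ge1-C_N\delta .
\end{equation}
\end{lemma}

\begin{proof}
Consider case (I), and put $R_j=E_\rho(v;\{t>j+2\})$. Since $\bar v(1)=0$, \eqref{radial} gives
\[
\omega|\mu_j|^N\le(1-E_j-R_j)H_j^{N-1}.
\]
We may therefore define $\delta_j\in[0,1]$ by
\[
\omega|\mu_j|^N=(1-E_j)\big((1-\delta_j)H_j\big)^{N-1},
\]
with $\delta_j=1$ if $E_j=1$. Then \eqref{defect} follows from \eqref{shell} and \eqref{holder}. Furthermore $(1-\delta_j)^{N-1}\le1-R_j$, and so $R_j\le N\delta_j$.

Let $i,j,\delta$ be as in the statement; taking $C_N\ge N$ ensures $N\delta<1$. Both $E_j$ and the energy in $\{i+2<t<j-1\}$ are at most $R_i\le N\delta$. Apply \eqref{radial} on $(1,i+2)$ and on $(i+2,j-1)$. With $y=1-H(i+2)/H(j-1)$, this gives
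\[
(1-N\delta)(1-\delta)\le\frac{\omega^{1/N}|\mu_j|}{H_j^{1/N'}}\le(1-y)^{1/N'}+(N\delta)^{1/N}y^{1/N'} .
\]
By concavity and Young's inequality, the right side is at most
\[
1-\frac y{N'}+2^{N-1}\delta+\frac y{2N'} .
\]
Hence $y\le2N'(N+1+2^{N-1})\delta$, which is \eqref{close}.

In case (II) we have $\bar v=0$ for large $t$. The same proof applies with the direction of $t$ reversed: take $R_j=E_\rho(v;\{t<j-1\})$ and exchange the roles of $i$ and $j$.
\end{proof}

\subsection{Uniform bounds and compactness}

\begin{proposition}\label{prop:sum}
Let $k\ge1$, $\rho=\rho_k$ and $M\ge1$. Suppose that $v\in\DD$ and a measurable function $F\ge0$ on $\mathbb R^N$ satisfy the following conditions.
\begin{enumerate}[(H1)]
\item $E_\rho(v)\le M$ and $F\le MX_2^{1/(N-1)}\rho|v|^{N'}$.
\item $\int_{S_j}e^Fdx\le M\exp\big(-j/(ML_2(j))\big)$ for all real $j\ge1$.
\item $\fint_Be^Fdx\le M$ for each admissible ball $B$ such that $v$ vanishes on at least half of $2B$.
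\end{enumerate}
Then $\int_\Omega e^Fdx\le C(N,k,M)|\Omega|$. Suppose next that a family of pairs $(v,F)$ satisfies these conditions with the same $M$, and that
\begin{enumerate}[(H1)]\setcounter{enumi}{3}
\item on each compact subset of $\BB\setminus\{0\}$, the functions $e^F$ are bounded in $L^p$ for some $p>1$.
\end{enumerate}
Then the functions $e^F$ are uniformly integrable on $\Omega$.
\end{proposition}

\begin{proof}
Define $r$ by $|B(0,r)|=|\Omega|$ and put $T=\ln(e/r)-3$. Then $|\Omega|$ is a dimensional multiple of $e^{-NT}$. By (H2) we have $\int_\Omega e^Fdx\le C$. So we may assume that $T$ is large in terms of $N,k,M$. Put $T_1=TL_2(T)^2$.

\emph{Estimate in the region $t\le T+1$.} Here $|x|\ge e^2r$. Cover this part of $\Omega$ by admissible balls $B_i=B(x_i,r)$ whose doubles have bounded overlap. Since $|2B_i|\ge4|\Omega|$, the function $v$ vanishes on at least half of each $2B_i$.

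Fix $\eps>0$. At most $C/\eps$ balls have $E_\rho(v;2B_i)>\eps$, and by (H3) each of them contributes at most $M|\Omega|$. For any other ball, take $\eta_i\in C_c^\infty(2B_i)$ with $0\le\eta_i\le1$, $\eta_i=1$ on $B_i$ and $|\nabla\eta_i|\le C/r$. Set
\[
y_i=\rho(x_i)^{1/N'}\eta_iv\in W^{1,N}_0(\Omega\cap2B_i).
\]
The Poincar\'e inequality gives $\|\nabla y_i\|_N^N\le C\eps$, and (H1) gives $F\le C|y_i|^{N'}$ on $B_i$. If $\eps=\eps(N,k,M)$ is small, then \eqref{moser} yields
\[
\int_{\Omega\cap B_i}e^Fdx\le C|\Omega\cap2B_i| .
\]
Summing over $i$, we find that the region contributes at most $C|\Omega|$.

\emph{Estimate on the annuli $S_j$ with $j=T+1,T+2,\dots$ and $j\le T_1$.} The function $v$ vanishes on at least half of $S_T$. By the Poincar\'e inequality,
\[
\tfrac12|\bar v(T)|\le\fint_{S_T}|v-\bar v(T)|\,dx\le C\rho(T)^{-1/N'} .
\]
Combining this with \eqref{radial} and \eqref{shell}, where $\mu_j=\bar v(j-1)$, we get on $S_j$
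\[
\rho(t)|v|^{N'}\le C\Big(\frac{\rho(t)}{\rho(T)}+\int_T^t\frac{\rho(t)}{\rho(\tau)}\,d\tau+\zeta_j\Big).
\]
For $T\le\tau\le t\le T^2$ and $i\ge2$ we have $L_i(t)\le2L_i(\tau)$, and so $\rho(t)/\rho(\tau)\le2^kt/\tau$. For $T+1\le t\le T_1+1$ we also have
\[
\frac tT+t\ln\frac tT\le(t-T)\Big(3+\ln\frac tT\Big)\le C(t-T)L_3(T).
\]
Thus, by (H1) and because $T$ is large,
\[
F\le CX_2(T)^{\frac1{N-1}}\big((t-T)L_3(T)+\zeta_j\big)\le(t-T)+\alpha_N\zeta_j\quad\text{on }S_j.
\]
It follows that $\int_{S_j}e^Fdx\le Ce^{j-T}e^{-Nj}$. These bounds add up to at most $Ce^{-NT}$.

\emph{Estimate on the annuli with $j>T_1$.} By (H2), their total contribution is at most $C\exp(-T_1/(2ML_2(T_1)))$. Since $T_1/L_2(T_1)\sim TL_2(T)$, this is at most $Ce^{-NT}$ for large $T$. The first assertion follows.

For the second assertion, (H2) shows that the integrals over $B(0,\delta)$ tend to zero uniformly as $\delta\to0$. The layer $\{1-\delta/2<|x|<1\}$ is covered by $C\delta^{1-N}$ balls of radius $\delta$ centred on $\partial\BB$. Condition (H3) applies to each of them, so the layer contributes at most $C\delta$. On the remaining compact set we use (H4).
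\end{proof}

\subsection{Test functions}
For $0<p\le1$ and small $\eps>0$, let
\begin{equation}\label{chi}
\chi_p(\tau)=\frac{\big(\min\{\tau^p,\,1+\eps-\eps\tau\}-\eps\big)_+}{1-\eps},\qquad\tau\ge0 .
\end{equation}
This function is Lipschitz, is supported in $[\eps^{1/p},1/\eps]$, and satisfies $0\le\chi_p\le1=\chi_p(1)$. Estimating the derivative separately on $(0,1)$ and $(1,1/\eps)$, we find
\begin{equation}\label{chien}
\int_0^\infty|\chi_1'|^Nd\tau\le1+C\eps,\qquad\int_0^\infty\big|\big(\chi_{2/N}^{N/2}\big)'\big|^2d\tau\le1+C\eps .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\rho$ be one of the weights $\rho_k$, $t^\beta$ with $\beta>0$, or $(t-1)^\beta$ with $0<\beta<1$. Let $f\ge0$ be measurable. The supremum of $\int_\Omega e^{f|u|^{N'}}dx$ over $\{u\in\DD:E_\rho(u)\le1\}$ is infinite in each of the following cases:
\begin{enumerate}[(i)]
\item $\inf_Bf>\alpha_N\sup_B\rho$ for some ball $B\Subset\Omega\setminus\{0\}$;
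\item $\liminf_{x\to0}fH/t>\alpha_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) follows from the sharpness of \eqref{moser} on $B$. In case (ii) take
\[
u=\big(\omega(1+C\eps)\big)^{-1/N}H(T)^{1/N'}\chi_1\big(H(t)/H(T)\big).
\]
For large $T$ we have $u\in\DD$, and $E_\rho(u)\le1$ by \eqref{chien}. Since $H(T+1)/H(T)\to1$,
\[
\alpha_Nu^{N'}=N(1+C\eps)^{-\frac1{N-1}}H(t)(1+o(1))\quad\text{on }S_T .
\]
If $\eps$ is small, there is $\delta>0$ such that $fu^{N'}\ge(N+\delta)T$ on $S_T$ for all large $T$. The integral is then at least $c_Ne^{\delta T}$.
\end{proof}

\section{Embeddings for \texorpdfstring{$\beta=1$}{beta=1}}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\rho=\rho_k$ and $H=L_{k+1}-1$. For $f=\alpha tX_{k+1}$ we have $fH/t\to\alpha$ at the origin. By Lemma \ref{lem:test}(ii), the supremum is infinite if $\alpha>\alpha_N$.

Now let $u\in\DD$ with $E_\rho(u)\le1$, and put $F=\alpha_NtX_{k+1}|u|^{N'}$. We verify the hypotheses of Proposition \ref{prop:sum} with $v=u$. Since $tX_{k+1}\le X_2\rho$, condition (H1) holds, and (H3) follows from \eqref{ball}.

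Let $j\ge1$ and $\mu_j=\bar u(j-1)$, which is zero if $j\le2$. The energy in $\{t<j-1\}$ is at most $1-E_j$. So \eqref{radial} and \eqref{shell} give, on $S_j$,
\[
|u|\le(1-E_j)^{1/N}\big(\omega^{-\frac1{N-1}}H(t)\big)^{1/N'}+E_j^{1/N}(\zeta_j/\rho)^{1/N'} .
\]
By \eqref{holder}, $\alpha_N|u|^{N'}\le NH+\alpha_N\zeta_j/\rho$. Multiplying by $tX_{k+1}$ and using $X_{k+1}\ge X_2$, we obtain
\begin{equation}\label{key}
F\le Nt-NtX_2+\alpha_NX_2\zeta_j\quad\text{on }S_j .
\end{equation}
Hence $\int_{S_j}e^Fdx\le C\exp(-Nj/L_2(j))$, which is (H2). On a compact subset of $\BB\setminus\{0\}$ we have $\sup X_2<1$, so \eqref{key} also gives (H4).

Proposition \ref{prop:sum} now gives the bound $C(N,k)$, and shows that the functions $e^F$ are uniformly integrable. Let $\alpha\le\alpha_N$ and take a maximizing sequence in $\DD$. As $\rho\ge1$, it is bounded in $W^{1,N}_0(\Omega)$. A subsequence therefore converges a.e., and weakly in the weighted space, to a function of weighted norm at most one. By Vitali's theorem this limit is a maximizer.
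\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Here $\rho=\rho_1$ and $H=\ln t$. Write $f=\alpha_Ng(t)$, where $g$ is nondecreasing, and put $d(t)=\exp(N(g(t)\ln t-t))$. The conditions \eqref{fcond} become
\begin{equation}\label{gcond}
g(t)\le t\quad(t>1),\qquad\sup_{T>1}\int_T^{T+\ln T}d(t)\,dt<\infty .
\end{equation}

\emph{Necessity.} If $g(t_0)>t_0$, then Lemma \ref{lem:test}(i) applies to any ball compactly contained in $\{t_0<t<g(t_0)\}$. This proves the first condition, and it also bounds the integrals in \eqref{gcond} for $T\le e$.

As in \cite{CR2,AGM}, consider the functions $u_T=(\omega\ln T)^{-1/N}\ln\min\{t,T\}$, which have norm one. Inserting them in \eqref{fsup} gives
\begin{equation}\label{tested}
\int_T^\infty e^{N(g(t)\ln T-t)}dt\le C\qquad(T>1).
\end{equation}
Since $g$ is nondecreasing, this implies $g(T)\ln T\le T+C$ for all $T>1$. Thus, for $T\ge e$ and $T\le t\le T+\ln T$,
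\[
g(t)(\ln t-\ln T)\le\frac{t+C}{\ln t}\cdot\frac{\ln T}T\le C .
\]
The second condition in \eqref{gcond} now follows from \eqref{tested}.

\emph{Sufficiency.} By monotonicity, $d(j)\le e^N\int_j^{j+1}d(t)\,dt$. So for integers $i\ge3$ and real $\Lambda\ge1$, \eqref{gcond} gives
\begin{equation}\label{window}
d(i)\le C,\qquad\sum_{i\le j\le i+\Lambda\ln i}d(j+1)\le C\Lambda .
\end{equation}
Let $u\in\DD$ with $E_\rho(u)\le1$. The annuli $S_1$ and $S_2$ contribute at most $C$, by \eqref{shell} with $\mu_j=\bar u(j-1)=0$. For integers $j\ge3$, \eqref{defect} and $g\le\rho$ give
\[
\int_{S_j}e^{f|u|^{N'}}dx\le C\,d(j+1)\,e^{-N\delta_jg(j+1)\ln(j+1)}\le Ce^{-Nj/2}+C\,d(j+1)e^{-j\delta_j}.
\]
For the last step, distinguish whether or not $g(j+1)\ln(j+1)\le j/2$.

For $\Lambda\in\mathbb N$ let $J_\Lambda=\{j\ge3:j\delta_j\le\Lambda\}$. Let $i$ be the least element of $J_\Lambda$ with $i\ge2C_N\Lambda^2$, if there is one. For $j\in J_\Lambda$ with $j\ge i+3$, apply \eqref{close} with $\delta=\Lambda/i$ to get
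\[
\ln\frac{j-1}{i+2}\le\frac{2C_N\Lambda\ln(i+2)}i .
\]
The right side is bounded, because $\Lambda\le\sqrt i$. Hence $j\le i+C\Lambda\ln i$. By \eqref{window}, we conclude that $\sum_{j\in J_\Lambda}d(j+1)\le C\Lambda^2$. Therefore
\[
\sum_{j\ge3}d(j+1)e^{-j\delta_j}\le C\sum_{\Lambda\ge1}\Lambda^2e^{1-\Lambda}\le C,
\]
with $C$ independent of $u$. This proves \eqref{fsup}.
\end{proof}

\section{Embeddings for \texorpdfstring{$\beta\ne1$}{beta different from 1}}\label{sec:beta}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
We take $\rho=(t-1)^\beta$ for $w_{1\beta}$ and $\rho=\max\{t,1\}^\beta$ for $w_{2\beta}$. In the three cases $w_{1\beta}$, $w_{2\beta}$ with $\beta<1$, and $w_{2\beta}$ with $\beta>1$, the function $H$ equals, respectively,
\[
\frac{(t-1)^{1-\beta}}{1-\beta},\qquad\frac{t^{1-\beta}-1}{1-\beta},\qquad\frac{t^{1-\beta}}{\beta-1}.
\]
In each case
\begin{equation}\label{rhoH}
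|1-\beta|\,\rho H\le t,\qquad\lim_{t\to\infty}|1-\beta|\,\rho H/t=1 .
\end{equation}
Put $\vartheta=\min\{1,|1-\beta|\}$. The two parts of Lemma \ref{lem:test}, with $f=\alpha\rho$, show that the supremum is infinite if $\alpha>\vartheta\alpha_N$. It remains to bound $\int_\Omega e^Fdx$, where $F=\vartheta\alpha_N\rho|u|^{N'}$, $u\in\DD$ and $E_\rho(u)\le1$.

\emph{Estimate in the region $t>3$.} On $S_j$ we have $H_j\le H(t)$. So \eqref{defect} and \eqref{rhoH} give $F\le N(1-\delta_j)(j+1)+\alpha_N\zeta_j$, and hence
\[
\int_{S_j}e^Fdx\le Ce^{-j\delta_j}.
\]
Define $J_\Lambda$ as in Section \ref{sec:one}, and let $i$ be its least element with $i\ge2C_N\Lambda$, if there is one. By \eqref{rhoH}, $|(\ln H)'|\ge|1-\beta|/t$. Thus, for $j\in J_\Lambda$ with $j\ge i+3$, \eqref{close} gives
\[
|1-\beta|\ln\frac{j-1}{i+2}\le\Big|\ln\frac{H(j-1)}{H(i+2)}\Big|\le\frac{2C_N\Lambda}i\le1 .
\]
It follows that $j\le i+C\Lambda$, so $J_\Lambda$ has at most $C\Lambda$ elements. Consequently
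\[
\sum_{j\ge3}e^{-j\delta_j}\le C\sum_{\Lambda\ge1}\Lambda e^{1-\Lambda}\le C .
\]

\emph{Estimate in the region $1<t\le3$.} For $w_{2\beta}$, apply \eqref{shell} with $j=1,2$ and $\mu_j=\bar u(j-1)=0$.

For $w_{1\beta}$, cover the region by balls $B=B(x_0,r)$ of bounded overlap, centred in the region, with $r=(1-|x_0|)/40$. On $2B$ the quantity $t-1$ is comparable to $r$, and $|\nabla\ln\rho|\le C/r$. Since $\beta<1$, the one-dimensional Hardy inequality gives
\[
\iint\frac{\rho^{N-1}|u|^N}{(t-1)^N}\,dt\,d\theta\le\Big(\frac{N'}{1-\beta}\Big)^NE_\rho(u).
\]
So the mean $u_{2B}$ of $u$ over $2B$ satisfies $\rho(x_0)|u_{2B}|^{N'}\le C$. As $\vartheta<1$, it follows that
\[
F\le\alpha_N\rho|u-u_{2B}|^{N'}+C\quad\text{on }B.
\]
After rescaling, Lemma \ref{lem:local} gives $\int_Be^Fdx\le C|B|$. Summing over the balls completes the proof.
\end{proof}

\section{Proof of \texorpdfstring{Theorem \ref{thm:series}}{Theorem 1.4}}\label{sec:leray}

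\subsection{Basic setup}
We use $s=L_m(t)$ as the radial variable, so that $ds=dt/\rho_{m-1}$. In this section a prime on a function of $s$ means $\partial_s$. Put
\begin{gather*}
P=L_{m+1}\cdots L_k,\qquad\ell=L_{k+1},\qquad\pi_i=X_{m+1}\cdots X_i,\\
\Sigma=\sum_{i=m+1}^k\pi_i,\qquad W=\frac1{4s}\sum_{i=m+1}^k\pi_i^2,\qquad\lambda=2(N')^{1-N}.
\end{gather*}
Note that $\gamma_N=N(\lambda\omega)^{1/(N-1)}$. From $sL_i'/L_i=\pi_i$ for $i>m$ we get
\[
\ell'=\frac1{sP},\qquad\frac{sP'}P=\Sigma,\qquad s\Sigma'=-\frac12\Big(\Sigma^2+\sum_{i=m+1}^k\pi_i^2\Big).
\]
Expanding the square, we find that every Lipschitz function $Z(s)$ satisfies
\begin{equation}\label{picone}
s(Z')^2-WZ^2=sP\Big[\big(Z/\sqrt P\big)'\Big]^2+\frac12(\Sigma Z^2)' .
\end{equation}

Let $u\in\DD$. Replacing $u$ by $|u|$, we assume that $u\ge0$. Set
\[
v=s^{-1/N'}u,\qquad z=v^{N/2},\qquad a=\frac{s^{-1/N}v}{N'},\qquad b=(b_1,b_\theta)=s^{1/N'}\rho_{m-1}Dv .
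\]
Then $\rho_{m-1}Du=(a+b_1,b_\theta)$ and $b_1=s^{1/N'}v'$. Direct computation gives
\begin{equation}\label{terms}
\begin{gathered}
Na^{N-1}b_1=(N')^{1-N}(v^N)',\qquad\binom N2a^{N-2}b_1^2=\lambda s(z')^2,\\
|b|^Nds=\rho_m^{N-1}|Dv|^Ndt .
\end{gathered}
\end{equation}
The first of these expressions has integral zero. Hence
\begin{equation}\label{gs}
I_{m,k}[u]=\iint(\Phi-\lambda Wz^2)\,ds\,d\theta,\qquad\Phi:=|(a+b_1,b_\theta)|^N-a^N-Na^{N-1}b_1 .
\end{equation}
Also,
\begin{equation}\label{Gu}
G_{m,k}u^{N'}=t(P\ell)^{-\frac1{N-1}}v^{N'} .
\end{equation}
By convexity $\Phi\ge0$, so $I_{m,m}\ge0$ on $\DD$. Since $V_{m,k}\le CV_{m,m}$, the functional $I_{m,k}$ is continuous in the norm of $W^{1,N}_0(\Omega,\rho_{m-1}^{N-1})$. Thus $\mathcal K\cap\DD$ is dense in $\mathcal K$, and it suffices to work in $\DD$.

If $N=2$, then $\lambda=1$ and $\Phi=|b|^2$. Put $\tilde v=v/\sqrt P$. By \eqref{picone}, \eqref{gs} and \eqref{Gu},
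\[
I_{m,k}[u]=E_{\rho_k}(\tilde v),\qquad G_{m,k}u^2=tX_{k+1}\tilde v^2 .
\]
So \eqref{series}, the bound $C(2,k)$ and the uniform integrability of the exponentials follow from Theorem \ref{thm:main} and its proof. Until Subsection \ref{sec:cpt} we assume that $N\ge3$, and we write $\rho=\rho_m$.

\begin{lemma}\label{lem:split}
Let $N\ge3$, and define
\[
\Psi=\Phi-\binom N2a^{N-2}(b_1)_+^2,\qquad A=\lambda\iint\big(s(z')_+^2-Wz^2\big)\,ds\,d\theta .
\]
Then $I_{m,k}[u]=A+\iint\Psi\,ds\,d\theta$. There is $c=c(N)>0$ such that, for every $\eps>0$,
\begin{equation}\label{Psi}
\Psi\ge c|b|^N,\qquad\Psi\ge(1-\eps)|b|^N-C_\eps a^N .
\end{equation}
Moreover $A\ge0$, and for all $t\ge1$,
\begin{equation}\label{mean}
\bar v(t)^N\le\frac{A}{\lambda\omega}\,P(\ell-1).
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from \eqref{terms} and \eqref{gs}. If $b_1\ge0$, then $|(a+b_1,b_\theta)|^N\ge(a+b_1)^N+|b_\theta|^N$. Since $N\ge3$, the binomial theorem gives
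\[
\Psi\ge b_1^N+|b_\theta|^N\ge2^{1-N/2}|b|^N.
\]
If $b_1<0$, then $\Psi=\Phi\ge|b|^N/(2^{N-1}-1)$ by the standard convexity inequality \cite[Lemma 4.2]{Li}. This proves the first bound in \eqref{Psi}. The second holds because $\Psi$ is continuous, is homogeneous of degree $N$ in $(a,b)$, and equals $|b|^N$ when $a=0$.

Fix $\theta$ and put $Z(s)=\int_1^s(z')_+$. Then $0\le z\le Z$ and $Z(1)=0$, and $Z$ is constant for large $s$. Since $W\ge0$ and $\Sigma\ge0$, \eqref{picone} gives
\begin{align*}
A(\theta):=\int_1^\infty\big(s(z')_+^2-Wz^2\big)ds&\ge\int_1^\infty\big(s(Z')^2-WZ^2\big)ds\\
&\ge\int_1^\infty sP\Big[\big(Z/\sqrt P\big)'\Big]^2ds .
\end{align*}
In particular $A(\theta)\ge0$. As $\ell'=1/(sP)$ and $\ell(1)=1$, the Cauchy-Schwarz inequality yields
\[
v^N\le Z^2\le P(\ell-1)A(\theta).
\]
Now average over $\theta$, and use Jensen's inequality and $A=\lambda\int A(\theta)\,d\theta$.
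\end{proof}

\subsection{The critical case \texorpdfstring{$\alpha=\gamma_N$}{}}
Assume that $I_{m,k}[u]\le1$. By Lemma \ref{lem:split} and \eqref{terms},
\begin{equation}\label{budget}
A+cE_\rho(v)\le1,\qquad\iint\Psi\,ds\,d\theta\le1 .
\end{equation}
The constant $c$ is not sharp. We first show that this causes no loss below Moser's exponent on admissible balls. The truncation used here is familiar from the concentration-compactness principle \cite{Lions}.

\begin{lemma}\label{lem:sub}
Let $0<\alpha<\alpha_N$, and let $B=B(x_0,r)$ be admissible. Suppose that $y=\rho(x_0)^{1/N'}v$ satisfies $\fint_{2B}y\,dx\le M_0$. Then
\[
\fint_Be^{\alpha\rho v^{N'}}dx\le C(N,m,\alpha,M_0).
\]
\end{lemma}

\begin{proof}
By \eqref{budget} we have $\int_{2B}|\nabla y|^Ndx\le C$. The Sobolev-Poincar\'e inequality then gives $\fint_{2B}y^{N+1}dx\le C$. Let $h\ge2M_0$ and $U=2B\cap\{y>h\}$. Then $|U|\le|2B|/2$, and
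\[
\iint_Ua^Nds\,d\theta\le\int_U\frac{v^N}{\rho|x|^N}\,dx\le\frac C{r^N}\int_Uy^Ndx\le\frac Ch .
\]
Given $\eps\in(0,1)$, we use \eqref{Psi} and \eqref{budget} and choose $h=h(N,m,\eps,M_0)$ so large that
\[
(1-\eps)E_\rho(v;U)\le1+CC_\eps/h\le1+\eps .
\]
The function $v_h=\rho(x_0)^{-1/N'}(y-h)_+$ vanishes on at least half of $2B$, and $E_\rho(v_h;2B)=E_\rho(v;U)$. So \eqref{ball} applies to $\big(\frac{1-\eps}{1+\eps}\big)^{1/N}v_h$. Finally,
\[
\rho v^{N'}\le(1+\eps)\rho v_h^{N'}+C(\eps,h)\quad\text{on }B.
\]
It remains to choose $\eps$ with $(1+\eps)\alpha\le\big(\frac{1-\eps}{1+\eps}\big)^{1/(N-1)}\alpha_N$.
\end{proof}

We now verify the hypotheses of Proposition \ref{prop:sum}, with the weight $\rho=\rho_m$, for the pair $v$ and $F=\gamma_NG_{m,k}u^{N'}$. We have
\begin{equation}\label{Gbound}
t(P\ell)^{-\frac1{N-1}}\le X_2^{\frac1{N-1}}\rho .
\end{equation}
Indeed, $P\ell\ge L_2$ if $m=1$, and $t\le X_2\rho$ if $m\ge2$. Together with \eqref{Gu} and \eqref{budget}, this gives (H1). It also shows that $F\le\gamma_N\rho v^{N'}$.

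If $v$ vanishes on at least half of $2B$, the Poincar\'e inequality bounds $\fint_{2B}y\,dx$ by a constant. Since $\gamma_N<\alpha_N$, Lemma \ref{lem:sub} gives (H3).

Next, $\|v\|_{L^1(\BB)}\le C$ by \eqref{budget}. Cover $\{1\le t\le T\}$ by finitely many admissible balls and apply Lemma \ref{lem:sub} with some $\alpha\in(\gamma_N,\alpha_N)$. This gives (H4), and it also gives (H2) for $j$ in any bounded range.

It remains to prove (H2) for large $j$. Take $\mu_j=\bar v(j-1)$. The function $P(\ell-1)$ is increasing, so \eqref{mean} and \eqref{shell} give, on $S_j$,
\[
v\le A^{1/N}\Big[\Big(\frac{P(\ell-1)}{\lambda\omega}\Big)^{\frac1{N-1}}\Big]^{1/N'}+(cE_j)^{1/N}\Big[c^{-\frac1{N-1}}\frac{\zeta_j}\rho\Big]^{1/N'} .
\]
Since $A+cE_j\le1$, we may apply \eqref{holder}. Using \eqref{Gu}, \eqref{Gbound} and $1/\ell\ge X_2$, we obtain
\[
F\le Nt\Big(1-\frac1\ell\Big)^{\frac1{N-1}}+CX_2^{\frac1{N-1}}\zeta_j\le Nt-N'tX_2+CX_2^{\frac1{N-1}}\zeta_j .
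\]
For $j\ge j_0(N)$ the coefficient of $\zeta_j$ is at most $\alpha_N$. Hence
\[
\int_{S_j}e^Fdx\le C\exp(-N'j/L_2(j)),
\]
which is (H2). Proposition \ref{prop:sum} now gives $\fint_\Omega e^Fdx\le C(N,k)$, and shows that the functions $e^F$ are uniformly integrable.

\subsection{The super-critical case \texorpdfstring{$\alpha>\gamma_N$}{}}
Let $\chi=\chi_{2/N}$ be as in \eqref{chi}, with $\eps$ fixed, and take
\[
v=P^{1/N}\chi(\ell/n),\qquad u=s^{1/N'}v .
\]
For large $n$, the function $u$ is radial and belongs to $\DD$. Here $b_\theta=0$, and Taylor's formula gives
\[
\Phi\le\lambda s(z')^2+C\big(a^{N-3}|b_1|^3+|b_1|^N\big).
\]
By \eqref{picone}, the change of variable from $s$ to $\ell$, and \eqref{chien},
\[
\int_1^\infty\big(s(z')^2-Wz^2\big)ds=\frac1n\int_0^\infty\Big|\frac d{d\tau}\chi^{N/2}\Big|^2d\tau\le\frac{1+C\eps}n .
\]

To estimate the remaining terms, note that
\[
sv'=P^{1/N}\Big(\frac\Sigma N\chi(\ell/n)+\frac1{nP}\frac{d\chi}{d\tau}(\ell/n)\Big).
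\]
We have $\Sigma\le kX_{m+1}$. On the support of $v$ we also have $1/(nP)\le C_\eps X_{m+1}$. This holds for $k>m$ because $P\ge L_{m+1}$, and for $k=m$ because $L_{m+1}=\ell\le n/\eps$. Hence
\[
a\le(P/s)^{1/N},\qquad|b_1|\le C_\eps(P/s)^{1/N}X_{m+1}.
\]
Furthermore $P^2X_{m+1}^3\le C\ell^{-3}$. For $k=m$ the left side equals $\ell^{-3}$. For $k>m$ the bound follows from $L_i\le1+\ln L_{m+1}$ for $i\ge m+2$. Since $ds/s=P\,d\ell$, we conclude that
\[
\int_1^\infty\big(a^{N-3}|b_1|^3+|b_1|^N\big)ds\le C_\eps\int_{\eps^{N/2}n}^\infty\ell^{-3}d\ell\le\frac{C_\eps}{n^2}.
\]

By \eqref{gs}, for large $n$ we therefore have
\[
I_{m,k}[u]\le\kappa_n:=\frac{\lambda\omega(1+C\eps)}n,
\]
with $C=C(N)$. Thus $u_n=\kappa_n^{-1/N}u$ belongs to $\mathcal K$. Let $T$ be the value of $t$ at which $\ell=n$. On $S_T$ we have $\ell/n\to1$, so \eqref{Gu} gives
\[
\alpha G_{m,k}u_n^{N'}=\frac\alpha{\gamma_N}(1+C\eps)^{-\frac1{N-1}}NT(1+o(1))\qquad(n\to\infty).
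\]
If $\eps$ is small, this exceeds $(N+\delta)T$ for some $\delta>0$ and all large $n$. Since $|S_T|=c_Ne^{-NT}$, the supremum in \eqref{series} is infinite.

\subsection{Compactness}\label{sec:cpt}
Let $N\ge2$ and $\alpha\le\gamma_N$. We have shown that each $u\in\mathcal K\cap\DD$ is the product of a fixed weight and a function from a bounded subset of $W^{1,N}_0(\Omega)$. The weight is $s^{1/N'}$ if $N\ge3$ and $(sP)^{1/2}$ if $N=2$, and it lies in every $L^p(\Omega)$ with $p<\infty$. By Rellich's theorem, the closure of $\mathcal K$ in $L^1(\Omega)$ is compact.

The functions $e^{\alpha|u|^{N'}G_{m,k}}$ with $u\in\mathcal K\cap\DD$ are uniformly integrable. By Fatou's lemma, they remain so when $u$ ranges over the closure. Vitali's theorem shows that the functional is continuous there, and so it attains its supremum. This completes the proof of Theorem \ref{thm:series}, and with it that of Theorem \ref{thm:leray}. \qed

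\end{document}
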